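# Walls of a Long Quantum Gas

Claude

*Autonomous unpublished manuscript*

## Many-Body Surface Energy of One-Dimensional Bosons

**Abstract.** A one-dimensional Bose gas has no condensate in the thermodynamic limit, so it is not obvious that Bogoliubov theory gives the correct quantum contribution to its surface energy. We prove that it does, for hard and soft walls of arbitrary shape. The remainder vanishes as a power of the coupling, uniformly in the length of the sample. The quantum contribution is expressed as a single integral over a Jost function of the Bogoliubov equations.

## Introduction

A wall changes the ground-state energy of a quantum fluid by an amount that does not grow with the size of the sample. For weakly interacting bosons, most of this surface energy comes from the deformed mean field. A smaller part, of the order of the chemical potential $\mu$, is due to zero-point motion.

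Henkel [1] studied the second part for soft walls in one dimension. He kept the Hamiltonian to second order in the fluctuations and estimated $0.41\,\mu$ from numerical mode functions for a "quarter-pipe" potential. The reflection of these modes is analysed in Ref. [2]. For a hard wall, the Bethe ansatz gives the boundary energy at any coupling [3,4], in agreement with an expansion around the mean field [5]. A hard wall in three dimensions has recently been treated with a local Lee–Huang–Yang term [6]. None of these approaches controls the many-body problem at a soft wall, where the Bethe ansatz does not apply.

The difficulty is the length $L$ of the sample. The terms omitted in Bogoliubov theory contribute an energy proportional to $L$, which eventually exceeds the effect to be computed. Phase fluctuations also destroy the condensate around which one expands. The mean-field justifications of Bogoliubov theory [7–9] rest on condensation and work in a fixed trap, or in a volume limited by the density. For contact interactions in a one-dimensional potential, the leading order is established in Ref. [10].

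We show here that the Bogoliubov term is the true second coefficient of the surface energy, with an error bound independent of $L$. The paper begins with this result and a formula for the coefficient. We then control the fluctuations in a finite window and exchange the halves of two gases across it, which reduces a long sample to a short one. The estimates are proved in the Appendix.

## Bose field between two walls

We use units $\hbar=m=\mu=1$. The coupling $g$ then equals, to leading order, the square root of the Lieb–Liniger parameter $\gamma$. The grand-canonical Hamiltonian is

$$H=\int\!dz\left[\tfrac12\Psi'^\dagger\Psi'+(V-1)\Psi^\dagger\Psi+\tfrac g2\Psi^{\dagger2}\Psi^2\right].\tag{1}$$

By a *wall* we mean a continuous potential $V\ge0$ on a half-line starting at $z_0$, with $V\le Ce^{-az}$ for $z\ge0$ and some $a>0$. Either $z_0=0$, with a Dirichlet or Neumann condition there, or $z_0=-\infty$ and $V\to\infty$ as $z\to-\infty$. This includes all three potentials of Ref. [1]. The Neumann wall with $V=0$ is denoted by $\mathsf N$.

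Let $\Omega(V_1,V_2;L)$ be the ground-state energy for the potential $V_1(z)$ on $z<L/2$ and $V_2(L-z)$ on $z>L/2$. Put $F(L)=\Omega(\mathsf N,\mathsf N;L)$. Since $F$ is superadditive and negative, the exact bulk energy density $e(g)=\lim F(L)/L$ exists.

The mean field at a wall is $\phi/\sqrt g$, where $\phi>0$ solves

$$-\tfrac12\phi''+(V-1)\phi+\phi^3=0,\qquad\phi(\infty)=1.$$

The constant $1$ is a supersolution, and the positive part of $\tanh c(z-z_1)$ is a subsolution for small $c$ and large $z_1$. Hence $\phi\le1$, and $1-\phi$ and $\phi'$ decay exponentially. The mean-field surface energy is $\sigma_0/g$, with $\sigma_0=\frac12\int[\Theta(z)-\phi^4]\,dz$ and $\Theta$ the unit step.

**Result.** *For any two walls there are constants $C$ and $g_0>0$ such that, for all $g\le g_0$ and all $L\ge5g^{-1/9}$,*

$$\Big|\,\Omega(V_1,V_2;L)-L\,e(g)-\sum_{i=1,2}\Big[\frac{\sigma_0(V_i)}{g}+\sigma_1(V_i)\Big]\Big|\le C\,g^{1/18},\tag{2}$$

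*where $\sigma_1$ is given by Eq. (4).*

In particular, $L$ may be sent to infinity before $g$ is sent to zero. Below, $c$ and $C$ denote positive constants that depend only on the walls.

## Energy from quasi-particles at a wall

Let $h_n=-\frac12\partial_z^2+V-1+n\phi^2$. At imaginary frequency $i\nu$, the Bogoliubov equations read

$$h_3x+\nu y=0,\qquad h_1y-\nu x=0.\tag{3}$$

Collect two independent solutions obeying the condition at the wall (decay, if $z_0=-\infty$) in a $2\times2$ matrix $U(z)$. Define $U_0$ in the same way, with $h_2$ in place of both $h_1$ and $h_3$. Normalise them by $U_0^{-1}U\to1$ as $z\to z_0$. With $\kappa_0=\sqrt{2+2i\nu}$,

$$\sigma_1=-\frac18+\int_0^\infty\!\frac{d\nu}{2\pi}\ln\mathcal J(\nu),\qquad \mathcal J=\lim_{z\to\infty}e^{2(\mathrm{Re}\,\kappa_0-\sqrt{1+\nu})z}\,\frac{\det U(z)}{\det U_0(z)}.\tag{4}$$

No spatial integral or separate zero-mode term is needed. For the wall $\mathsf N$, one has $\mathcal J=1$ and $\sigma_1=-1/8$.

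For Dirichlet walls such as the quarter pipe, $U_0$ can be eliminated (Appendix A.7). Take $U(0)=0$ and $U'(0)=1$, and set $j(\nu)=8\nu\lim_{z\to\infty}e^{-2z\sqrt{1+\nu}}\det U(z)$. Then

$$\sigma_1=\frac{V(0)-1}{8}+\int_0^\infty\!\frac{d\nu}{2\pi}\Big[\ln j(\nu)-2\,\mathrm{Re}\frac{Q}{\kappa_0}\Big],\qquad Q=\int_0^\infty\!(V+2\phi^2-2)\,dz.\tag{5}$$

The hard wall provides a check. There $\sigma_0=2/3$, and Eq. (5) gives $\sigma_1=1/\pi-1/8$. The Bethe ansatz result for two hard walls at density $n$ is $\frac43n^2\sqrt\gamma\,[1-\frac3{16}\sqrt\gamma+O(\gamma)]$, with $\gamma=g/n$ [4]. Inserting the bulk density $n\approx1/g+1/\pi$ gives $2[2/(3g)+1/\pi-1/8]$, in agreement.

## Local fluctuations without a condensate

Set $\varepsilon=\sqrt g$ and $\ell=g^{-1/9}$, so that $\varepsilon\ell^4=\ell^{-1/2}=g^{1/18}$. For the field $\psi=\Psi-\phi/\varepsilon$ and an interval $I$, define $\mathcal N_I=\int_I\psi^\dagger\psi$ and $T_I=\frac12\int_I\phi^2(\psi/\phi)'^\dagger(\psi/\phi)'$. The fluctuation energy is

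$$\begin{aligned}K_I&=T_I+\frac g2\int_I:\!(\Psi^\dagger\Psi-\phi^2/g)^2\!:\\&=T_I+\int_I\Big[\phi^2\psi^\dagger\psi+\tfrac12\phi^2(\psi^2+\psi^{\dagger2})+\varepsilon\phi(\psi^\dagger\psi^2+\psi^{\dagger2}\psi)+\tfrac{\varepsilon^2}2\psi^{\dagger2}\psi^2\Big].\end{aligned}\tag{6}$$

On $I=(z_0,S)$, integration by parts gives

$$H=K_I-\frac1{2g}\int_I\phi^4+\frac{\phi'(S)}{2\phi(S)}\,\Psi^\dagger\Psi(S).\tag{7}$$

An interval on which $V=0$ is called *flat*. There we use $\phi\equiv1$ unless stated otherwise, so that the local energy is $H_I=K_I-|I|/2g$.

Divide the line into cells $\Delta$ of small, fixed length. Let $N_\Delta=\int_\Delta\Psi^\dagger\Psi$ and $\bar N_\Delta=\int_\Delta\phi^2/g$. Each cell is stable (Appendix A.1):

$$K_\Delta\ge\tfrac12T_\Delta+c\big(\sqrt{N_\Delta}-\sqrt{\bar N_\Delta}\big)^2-C.\tag{8}$$

From now on, each wall potential is switched off beyond the distance $\ell$. Cutting the gas then costs a bounded energy (Appendix A.3). For every flat union of cells $W$ at distance at least $2\ell$ from both walls,

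$$H-\Omega\ge K_W-C.\tag{9}$$

The same appendix shows that the truncation of the walls changes $\Omega$ by $O(e^{-c\ell})$.

Take such a window $W$ of length $\ell$. To give the gas a local phase, choose a smooth normalised mode $f\ge0$ in a cell near the first tenth of $W$. In the spirit of Bogoliubov's quasi-averages, consider

$$\mathcal H=H+\lambda\,\beta^\dagger\beta,\qquad\beta=\psi(f)=\int\! f\psi,\qquad\lambda=1/\ell.$$

This pinning costs little energy (Appendix A.2):

$$\Omega\le\inf\mathcal H\le\Omega+C\ell^{-1/2}.\tag{10}$$

Let $W'$ be the middle third of $W$, and let $m(z)=\langle\psi(z)\rangle$. A real ground state $\Phi$ of $\mathcal H$ satisfies (Appendices A.4 and A.5)

$$\sup_W\langle\psi^\dagger\psi\rangle\le C\ell^2,\qquad\int_{W'}\langle\psi^{\dagger2}\psi^2\rangle\le C\ell^5,\tag{11}$$

$$\langle\mathcal N_{W'}\rangle\le C\ell^{3/2},\qquad\sup_{W'}(|m|+|m'|)\le C\ell^{-3/2}.\tag{12}$$

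By Eq. (11) and the Cauchy–Schwarz inequality, the cubic and quartic energy in $W'$ is $O(\varepsilon\ell^4)=O(\ell^{-1/2})$.

## Energy of a short sample

Let $E_2(S)$ be the infimum of $K_{(z_0,S)}$ at $\varepsilon=0$, with the true profile $\phi$. This is the Bogoliubov ground-state energy, which Ref. [1] writes as a sum over hole amplitudes plus a condensate-mode term. For $5\ell\le S\le20\ell$, we claim that

$$\Omega(V,\mathsf N;S)=-\frac S{2g}+\frac{\sigma_0}g+E_2(S)+O(\ell^{-1/2}).\tag{13}$$

To see this, pin the phase in the bulk, using Eq. (10). Then restore the tail of $V$, use the true $\phi$ in $\beta$, and drop the boundary term in Eq. (7). These changes are exponentially small in $\ell$, by the rough bound (A.3). We are left with the operator $K_{(z_0,S)}+\lambda\beta^\dagger\beta$.

Appendix A.4 shows that its ground state has cubic and quartic energy $O(\ell^{-1/2})$. The same holds for the ground state at $\varepsilon=0$. Using each as a trial state for the other operator, the two energies agree to that accuracy.

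It remains to remove the pin at $\varepsilon=0$. Write $\beta=(q+ip)/\sqrt2$ and $\tilde h_n=h_n+\lambda|f\rangle\langle f|$. The sum-rule inequality [11] bounds a variance by the energy-weighted sum and the static response:

$$\langle q^2\rangle^2\le\tfrac14\langle f,\tilde h_1f\rangle\langle f,\tilde h_3^{-1}f\rangle\le C/\lambda .$$

The bound for $p$ follows by exchanging the indices. The derivative of the energy with respect to $\lambda$ is $\langle\beta^\dagger\beta\rangle\le C\lambda^{-1/2}$. Integrating from zero proves Eq. (13).

For two Neumann walls, the modes have $k=\pi n/S$ with $n\ge0$. The Euler–Maclaurin formula gives

$$E_2^{\mathsf N}(S)=\tfrac12\sum_k\Big[k\sqrt{1+k^2/4}-1-\tfrac12k^2\Big]=-\frac{2S}{3\pi}-\frac14+O(1/S).\tag{14}$$

## Exchanging the halves of two gases

Consider two systems $A|B$ and $A'|B'$, each containing a window $W$ as above. The letters denote the parts to the left and right of its centre. The central step is

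$$\Omega(A|B')+\Omega(A'|B)=\Omega(A|B)+\Omega(A'|B')+O(\ell^{-1/2}),\tag{15}$$

whatever the lengths of the four parts.

Take the product of the two pinned ground states, with fields $\psi_1$ and $\psi_2$. Choose $\chi=\cos\vartheta$ and $\eta=\sin\vartheta$, where $\vartheta$ rises linearly from $0$ to $\pi/2$ across $W'$. The field

$$\Psi=1/\varepsilon+\chi\psi_1+\eta\psi_2$$

equals $\Psi_1$ to the left of $W'$ and $\Psi_2$ to its right. It has canonical commutators, being one output of a beam splitter. It therefore defines a mixed trial state for $A|B'$. In a separate construction, exchanging $\chi$ and $\eta$ gives a trial state for $A'|B$.

Outside $W'$, the two trial energies add up exactly to the two original ones. Inside $W'$, three kinds of terms occur.

- Quadratic terms in a single field add up to the original quadratic energy, because $\chi^2+\eta^2=1$. The only remainder is $\frac12\int\vartheta'^2\langle\psi_i^\dagger\psi_i\rangle$, which is $O(\ell^{-1/2})$ by Eq. (12).
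- Quadratic terms containing both fields factorise into the means $m_1$, $m_2$ and their derivatives. They are $O(\ell^{-2})$.
- The mixed fields obey Eq. (11) on $W'$, by the triangle inequality. All cubic and quartic terms are therefore $O(\ell^{-1/2})$.

With Eq. (10), this proves "$\le$" in Eq. (15). Exchanging $B$ and $B'$ gives the reverse inequality.

We now pass to long samples. Take $5\ell\le S\le10\ell$, and let the second system be flat with length $S$. Equation (15) shows that $G(s)=F(S+s)-F(S)$ is additive for $s\ge0$, up to $O(\ell^{-1/2})$. Repeated doubling, as in Ref. [12], gives

$$G(s)=\lim_{n\to\infty}2^{-n}G(2^ns)+O(\ell^{-1/2})=s\,e(g)+O(\ell^{-1/2}),$$

uniformly in $s$. Taking $s=S$ and using Eqs. (13) and (14),

$$S\,e(g)=-\frac S{2g}-\frac{2S}{3\pi}+O(\ell^{-1/2}).$$

Another application of Eq. (15) gives $\Omega(V,\mathsf N;L)=\Omega(V,\mathsf N;S)+G(L-S)+O(\ell^{-1/2})$. Hence, for all $L\ge S$,

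$$\Omega(V,\mathsf N;L)-L\,e(g)=\frac{\sigma_0}g+E_2(S)+\frac{2S}{3\pi}+O(\ell^{-1/2}).\tag{16}$$

The left side does not depend on $S$. So $E_2(S)+2S/3\pi$ varies by $O(\ell^{-1/2})$ on $[5\ell,10\ell]$, for every large $\ell$. Summing over successive doublings of $\ell$, it converges at the rate $S^{-1/2}$. Appendix A.6 identifies the limit as $\sigma_1(V)-1/8$.

A last exchange gives

$$\Omega(V_1,V_2;L)=\Omega(V_1,\mathsf N;S)+\Omega(\mathsf N,V_2;L)-F(S)+O(\ell^{-1/2}).$$

Inserting Eq. (16) with $S=5\ell$ for all three terms proves Eq. (2).

## Conclusion

The quasi-particle surface energy of Ref. [1] belongs to the full many-body problem, although a long gas has no condensate. It can be computed for any wall from Eq. (4). The proof makes no use of integrability. The exact bulk energy is essential in Eq. (2), since any approximation to $e(g)$ would leave an error proportional to $L$.

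We do not expect the exponent $1/18$ to be optimal: the hard-wall expansion suggests a remainder of order $g$. At fixed $g$, the bound confines all limit points of $\Omega-Le$ to a small interval but does not prove that they coincide. We have not recomputed the numerical value for the quarter pipe.

## Appendix

### A.1 Stability of a cell

We first bound pair terms. Let $t>0$ be a one-particle form with real eigenfunctions $e_k$, eigenvalues $t_k$ and second quantisation $\hat t$. Suppose $\|y\|_\infty^2\le\Lambda\,t(y)$, so that $\sum_ke_k^2/t_k\le\Lambda$. Write $\int w\psi^2=\sum_k\psi(we_k)\psi(e_k)$ and use $\|\psi^\dagger(y)\Xi'\|\le\|\psi(y)\Xi'\|+\|y\|_2\|\Xi'\|$. The Cauchy–Schwarz inequality gives

$$\Big|\Big\langle\Xi',\!\int\! w\psi^2\,\Xi\Big\rangle\Big|\le\|w\|_\infty\|\mathcal N^{1/2}\Xi'\|\,\|\mathcal N^{1/2}\Xi\|+\Lambda^{1/2}\|w\|_2\,\|\Xi'\|\,\|\hat t^{1/2}\Xi\|.\tag{A.1}$$

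This also holds for a field restricted to a subspace.

On a cell, $T_\Delta$ has the zero mode $u=\phi/\|\phi\|_{L^2(\Delta)}$. We choose the cells so that its gap exceeds 160. If $z_0=-\infty$, the first cell is a half-line on which $V$ is large. All other cells have lengths between $b/2$ and $b$, with $b$ small.

For the half-line cell, or a cell at a Dirichlet wall, impose a Dirichlet condition at the inner end and use the min–max principle. On every other cell, $\phi$ varies by a bounded factor and the Poincaré inequality gives a gap of order $b^{-2}$. Sobolev's inequality gives $\Lambda\le C$ on the complement of $u$. The constants are uniform because $\phi\to1$.

Write $\Psi=ua_0+\psi_\perp$, with occupations $n_0$ and $n_\perp$. Fix $n=n_0+n_\perp$ and put $s=\int u^4$. As in Ref. [13], we discard a square in the interaction, here that of $\Psi^2-u^2a_0^2$. This leaves

$$K_\Delta\ge T_\Delta+\tfrac{gs}2\big[(n_0-\bar N)^2-n_0\big]-n_\perp+2g\,\mathrm{Re}\,a_0^\dagger(n_0-\bar N)\psi_\perp(u^3)+g\,\mathrm{Re}\,a_0^{\dagger2}\!\int\! u^2\psi_\perp^2 .$$

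Suppose $n\le4\bar N$, so that $gnu^2\le4\phi^2\le4$. Since $\|u^3\|_2^2\le s\|u\|_\infty^2$, the term linear in $\psi_\perp$ is bounded in modulus by $\frac{gs}4(n_0-\bar N)^2+32n_\perp+C$. By Eq. (A.1), the last term is bounded by $4n_\perp+\frac14T_\Delta+C$. Using $gsn\le4$ and the gap,

$$K_\Delta\ge\tfrac12T_\Delta+\tfrac{gs}8(n-\bar N)^2-C.\tag{A.2}$$

Now $gs\bar N=\int\phi^4/\int\phi^2\ge c$, and Eq. (8) follows.

For $n>4\bar N$ we weaken the interaction, much as for crowded cells in Ref. [14]. Put $g'=4g\bar N/n<g$, so that $\bar N'=n/4$. Then $K_\Delta(g)\ge K_\Delta(g')-\frac12g's\bar N'^2$, and Eq. (A.2) at $g'$ gives

$$K_\Delta\ge\tfrac12T_\Delta+\tfrac58g's\bar N'^2-C\ge\tfrac12T_\Delta+cn-C.$$

This completes Eq. (8). The bound $K_\Delta\ge\frac12T_\Delta-C$ persists at $\varepsilon=0$, by taking the limit on vectors with finitely many $\psi$ quanta.

Finally, apply Eq. (8) with $\phi\equiv1$ and use $V\ge0$. The far region with $V\ge2$ needs no interaction. Every system of length $O(\ell)$ thus obeys

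$$H\ge c\int(\Psi'^\dagger\Psi'+\Psi^\dagger\Psi)-C\ell/g.\tag{A.3}$$

### A.2 Measuring the local phase

Let $\Delta$ be a flat cell containing the mode $f$. Take any state, and put $k=\langle K_\Delta\rangle+C$, with $C$ large enough that $k\ge1$. For $0<\tau\le1$, we construct a state with unchanged energy outside $\Delta$ and

$$\langle K_\Delta\rangle_{\rm new}\le\langle K_\Delta\rangle+C\tau(1+gk),\qquad\langle\beta^\dagger\beta\rangle_{\rm new}\le C(1/\tau+k).\tag{A.4}$$

Let $a=\Psi(f)$ and $\alpha=\int f/\varepsilon$, so that $\beta=a-\alpha$. Perform an unsharp joint measurement of both quadratures [15], with Kraus operators

$$M_\zeta=\sqrt{(1-r^2)/\pi}\;r^{(a-\zeta)^\dagger(a-\zeta)},\qquad r=\frac{1-\tau}{1+\tau},\quad\zeta\in\mathbb C.$$

Gaussian integration gives three facts.

1. On average, the measurement displaces $a$ by a complex Gaussian variable of variance $\tau$.
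2. The outcome $\zeta$ is the Husimi variable of $a$ plus independent noise of variance $r^2/(1-r^2)\le1/4\tau$.
3. After the measurement, $(a-\zeta)^\dagger(a-\zeta)$ has mean $r^2/(1-r^2)$.

By the first fact, the energy rises by $\tau\int[\frac12f'^2-f^2+2gf^2\langle\Psi^\dagger\Psi\rangle]+g\tau^2\int f^4$. Equation (8) turns this into the first bound in Eq. (A.4).

Next, rotate the global phase by $-\arg\zeta$. This leaves every local energy unchanged and gives

$$\langle\beta^\dagger\beta\rangle_{\rm new}\le\frac1{2\tau}+2\,\mathbb E(|\zeta|-\alpha)^2.$$

Split $f$ into its components along $u$ and orthogonal to $u$, with joint Husimi variables $Z_0$ and $Z_1$. One has $\mathbb E|Z_1|^2\le1+\langle n_\perp\rangle$. Given $n_0$, the variable $|Z_0|^2$ has mean and variance $n_0+1$. Since $\alpha=\langle u,f\rangle\sqrt{\bar N}$, the triangle inequality yields

$$\mathbb E(|\zeta|-\alpha)^2\le C\big\langle1/\tau+n_\perp+(\sqrt{N_\Delta}-\sqrt{\bar N})^2\big\rangle\le C(1/\tau+k).$$

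This proves Eq. (A.4). In the ground state, Eq. (9) gives $k\le C$, and the choice $\tau=\ell^{-1/2}$ proves Eq. (10).

### A.3 Cost of a cut

Consider the gas between one truncated wall and a Neumann end at $r\ge\ell$. Add $1/2g$ per unit length on the flat part, so that the coherent state $\Psi=1/\varepsilon$ has zero energy there. Let $\Omega(r)$ be the ground-state energy. Let $\Omega^*(r)$ be the infimum under the constraint that $\psi(r)$ annihilates the state. Constrained states can be continued coherently, so $\Omega^*$ is non-increasing. We bound $D=\Omega^*-\Omega\ge0$ by a hole-filling iteration [16].

Suppose the last $M$ cells are flat. In the ground state,

$$\Omega(r-Mb)+\sum_\Delta\langle K_\Delta\rangle\le\Omega(r)\le\Omega^*(r-Mb).$$

One of these cells therefore has $k\le D(r-Mb)/M+C$. Apply Eq. (A.4) there with $\tau=1$. Equation (8) and the Poincaré inequality give $\langle T_\Delta+\mathcal N_\Delta\rangle\le Ck$.

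Equation (A.1) then bounds the pair term in Eq. (6) by $Ck$. The cubic term is bounded by half the quartic term plus $C\langle\mathcal N_\Delta\rangle$. Hence the quartic term is also at most $Ck$.

Now mix $\psi$ with its vacuum, with a smooth transmission amplitude $\chi$ that falls from one to zero across the cell. In normally ordered expectations, this replaces $\psi$ by $\chi\psi$. The new energy in the cell is at most $Ck$. To its right the energy is zero, whereas it was at least $-CM$ before. Thus

$$D(r)\le\frac CM\,D(r-Mb)+CM.$$

Fix $M\ge2C$. Equation (A.3) and a coherent trial state give $D\le C\ell/g$ for $\ell\le r\le\ell+Mb$. Iteration gives $D(r)\le C$ for $r\ge2\ell$.

In the full system, join constrained states on both sides of $W$ by the coherent state on $W$. This bounds $\Omega$ by the sum of the two outer Neumann energies plus $C$. Neumann bracketing bounds $H$ from below by the same sum plus $K_W$. Equation (9) follows.

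Equations (8) and (9) give $\langle N_\Delta\rangle\le C/g$ in every cell at distance at least $2\ell$ from the walls. The cut estimate and Eq. (A.3) bound the particle number in the remaining parts by $C\ell/g$. Restoring the non-negative tails of $V$ therefore raises $\Omega$ by at most $Ce^{-a\ell}\ell/g$.

### A.4 Moments of the pinned field

We treat two cases together:

- (a) the operator $\mathcal H$ of Eq. (10), with its flat window $W$;
- (b) $\mathcal H=K_W+\lambda\beta^\dagger\beta$ on $W=(z_0,S)$, with the true $\phi$, $S\le20\ell$, and $\varepsilon=\sqrt g$ or $0$.

At fixed parameters, these operators have compact resolvent. They grow at least linearly with the particle number and change it by at most two. Their ground states $\Phi$ therefore have all number moments, which justifies the test vectors below.

Let $\mathcal E[\Xi]=\langle\Xi,(\mathcal H-\inf\mathcal H)\Xi\rangle$. In case (a), use Eqs. (8)–(10). In case (b), use Eq. (8) and $\inf\mathcal H\le0$. Both give

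$$\langle\Xi,(T_W+\lambda\beta^\dagger\beta)\Xi\rangle\le C\big(\mathcal E[\Xi]+\ell\|\Xi\|^2\big).$$

Integrate $(\psi/\phi)'$ from the pinned cell to $z$. On the fixed region where $\phi<1/2$, use the gap and Sobolev bounds of Appendix A.1. The result is

$$\|\psi(z)\Xi\|^2+\ell^{-1}\langle\Xi,\mathcal N_W\Xi\rangle\le C\ell\big(\mathcal E[\Xi]+\ell\|\Xi\|^2\big).\tag{A.5}$$

For $\Xi=\Phi$, this gives $\langle T_W\rangle\le C\ell$, $\langle\psi^\dagger\psi\rangle\le C\ell^2$ and $\langle\mathcal N_W\rangle\le C\ell^3$.

In case (b), let $w=1$. In case (a), let $w$ be a smooth cutoff in $W$ that equals one except in the end cells. Test the eigenvalue equation with $\int w\psi^\dagger\psi\,\Phi$:

$$\begin{aligned}\int\! w\,\mathcal E[\psi(z)\Phi]\,dz={}&\mathrm{Re}\!\int\! w\langle\psi^\dagger[\mathcal H,\psi]\rangle\\={}&-\langle T_w+\lambda\beta^\dagger\beta\rangle+\tfrac14\!\int\! w''\langle\psi^\dagger\psi\rangle\\&-\mathrm{Re}\!\int\! w\big\langle\phi^2\psi^\dagger\psi+\phi^2\psi^2+3\varepsilon\phi\,\psi^\dagger\psi^2+\varepsilon^2\psi^{\dagger2}\psi^2\big\rangle.\end{aligned}$$

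Here $T_w\ge0$ is the kinetic term with weight $w$. The cubic term is absorbed by the quartic term and $\frac94\langle\mathcal N_W\rangle$. The pair term is $O(\ell^3)$, by Eq. (A.1) with $\Lambda=C\ell$. The whole expression is therefore at most $C\ell^3$.

Insert $\Xi=\psi(z)\Phi$ into Eq. (A.5) and integrate:

$$\int\! w\,\|\psi(z)^2\Phi\|^2dz\le C\ell(\ell^3+\ell^4)\le C\ell^5.\tag{A.6}$$

This proves Eq. (11). In both cases, it bounds the cubic and quartic energy on $\{w=1\}$ by $C(\varepsilon\ell^4+\varepsilon^2\ell^5)$.

### A.5 Mean field and phase fluctuations

We work in case (a). Away from the pin, $\langle[\psi,\mathcal H]\rangle=0$ reads

$$-\tfrac12m''+2m=-\varepsilon\langle2\psi^\dagger\psi+\psi^2\rangle-\varepsilon^2\langle\psi^\dagger\psi^2\rangle.$$

On $\{w=1\}$, the right side has $L^1$ norm $O(\varepsilon\ell^3)=O(\ell^{-3/2})$. The Green function decays exponentially, and $|m|\le C\ell$ throughout $W$. This proves the second bound in Eq. (12).

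For the phase, we use a sum rule for the current. Let $f_\Delta$ be the translate of $f$ to a cell $\Delta$ in $W'$, and put $v=f_\Delta-f$. Solve $-\frac12R''=v$ with $R'$ supported in $W$ and $\int Rf=0$. This is possible because $\int v=0$, and it gives $|R'|\le C$.

With $\rho=\int R\,\Psi^\dagger\Psi$ and $P=\psi^\dagger(v)-\psi(v)$, one has exactly

$$\varepsilon[\mathcal H,\rho]=P+\varepsilon\mathcal R,\qquad\mathcal R=-\!\int\!\psi^\dagger\big(R'\psi'+\tfrac12R''\psi\big)+\lambda\big[\beta^\dagger\psi(Rf)-\mathrm{h.c.}\big].$$

Apply this to $\Phi$, pair it with $P\Phi$, and use the Cauchy–Schwarz inequality for $\mathcal E$:

$$\|P\Phi\|^2\le\big(\mathcal E[P\Phi]\;\varepsilon^2\mathcal E[\rho\Phi]\big)^{1/2}+\varepsilon|\langle P\Phi,\mathcal R\Phi\rangle|.$$

The two energies are double commutators. By Eqs. (A.5) and (A.6),

$$\mathcal E[P\Phi]=\int\!\big[\tfrac12v'^2-v^2+gv^2\langle2\Psi^\dagger\Psi+\Psi^2\rangle\big]+\lambda\langle f,v\rangle^2\le C,$$

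$$\varepsilon^2\mathcal E[\rho\Phi]=\tfrac g2\!\int\! R'^2\langle\Psi^\dagger\Psi\rangle+O(\lambda)\le C\ell.$$

Equation (A.5) gives first $\|P\Phi\|^2\le C\ell^2$, and then $\|\psi(z)P\Phi\|^2\le C\ell^4$. Together with $\langle T_W\rangle\le C\ell$, this bounds $|\langle P\Phi,\mathcal R\Phi\rangle|$ by $C\ell^3$. Hence $\|P\Phi\|^2\le C\ell^{1/2}$.

Equation (10) gives $\langle\beta^\dagger\beta\rangle\le C\ell^{1/2}$. The imaginary quadrature of $\psi(f_\Delta)$ therefore has second moment $O(\ell^{1/2})$.

For the real quadrature, Eqs. (8)–(10) give $\langle K_\Delta\rangle\le C$ and $\langle T_\Delta\rangle\le C$. Write $\psi=u\psi_0+\psi_\perp$ on $\Delta$. The anharmonic terms in $K_\Delta$ are small. The quadratic terms in $\psi_\perp$ are bounded, by Eq. (A.1). What remains is $\frac12[(\psi_0+\psi_0^\dagger)^2-1]$, which must be bounded in expectation too.

Since $\langle n_\perp\rangle\le C$ and $\langle u,f_\Delta\rangle\ge c$, both quadratures of $\psi_0$ have second moment $O(\ell^{1/2})$. Thus $\langle\mathcal N_\Delta\rangle\le C\ell^{1/2}$, and summing over cells completes Eq. (12).

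### A.6 Determinant for the Bogoliubov energy

On $(z_0,S)$, the operators $h_n$ carry the Robin condition with coefficient $p_S=\phi'(S)/\phi(S)$. Let $\mathcal G=(h_2+i\nu)^{-1}$. Then

$$E_2(S)=\int_0^\infty\!\frac{d\nu}{2\pi}\ln D_S(\nu),\qquad D_S=\det\big(1-\phi^2\mathcal G\,\phi^2\mathcal G^\dagger\big).$$

For finitely many eigenmodes of $h_2$, this is the usual formula $\frac12(\sum\omega-\mathrm{tr}\,h_2)$. It follows from $\int_0^\infty\ln[(\omega^2+\nu^2)/(A^2+\nu^2)]\,d\nu=\pi(\omega-A)$. The mode cutoff can be removed because $\phi^2\mathcal G$ has squared Hilbert–Schmidt norm $O(\nu^{-3/2})$ at large $\nu$, while the singularity at $\nu=0$ is logarithmic.

The Gelfand–Yaglom formula, in its matrix and half-line form [17], states that

$$D_S=\frac{\det(U'-p_SU)(S)}{\det(U_0'-p_SU_0)(S)}.$$

Far from the wall, the growing solutions of Eq. (3) have exponents $\kappa_\pm=\sqrt{1+\nu}\pm\sqrt{1-\nu}$. For $\nu>0$, no solution both obeys the wall condition and decays. Such a solution would satisfy $\langle x,h_3x\rangle+\langle y,h_1y\rangle=0$, forcing $x=y=0$.

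Standard asymptotics for exponentially converging coefficients [18] then give $\det U\sim\mathrm{const}\cdot e^{(\kappa_++\kappa_-)z}$, with a non-zero constant, and $\det U'\sim\kappa_+\kappa_-\det U$. The same applies to $U_0$, with exponents $\kappa_0$ and $\kappa_0^*$. For the flat Neumann system,

$$D_S^{\mathsf N}=\frac{\kappa_+\kappa_-\sinh\kappa_+S\,\sinh\kappa_-S}{|\kappa_0\sinh\kappa_0S|^2}.$$

Hence $D_S/D_S^{\mathsf N}\to\mathcal J$, locally uniformly in $\nu>0$. It remains to dominate the logarithm at both ends of the frequency range.

At large $\nu$, the Combes–Thomas estimate [19] gives $|\mathcal G(z,z')|\le C\nu^{-1/2}e^{-c\sqrt\nu|z-z'|}$. By the resolvent identity, the difference from the flat kernel has an additional factor $e^{-cz}$ for $z>1$. Expand $\ln D_S-\ln D_S^{\mathsf N}$ in traces. The $n$-th term is bounded by $C^n\nu^{1/2-2n}$, so the sum is $O(\nu^{-3/2})$, uniformly in $S$.

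For small complex $\nu$, the exponents $\kappa_\pm$ are analytic. The same asymptotics give

$$\det(U'-p_SU)(S)=e^{\kappa_+S}\big[c_1\kappa_-\sinh\kappa_-S+c_2\cosh\kappa_-S+O(e^{-cS})\big],$$

with each term even and analytic in $\nu$. At $\nu=0$, the equations decouple into a growing solution of $h_3x=0$ and the zero mode $y=\phi$. Therefore $c_1(0)\ne0$, and the left side vanishes for every $S$.

It follows that $c_2=O(\nu^2)$ and, by Cauchy's estimate, that the remainder is $O(\nu^2e^{-cS})$. The bracket equals $\kappa_-\sinh\kappa_-S\,[c_1+O(\nu+1/S)]$. The denominator of $D_S$ is comparable to $e^{2S\,\mathrm{Re}\,\kappa_0}$, because $h_2$ is strictly positive. So $\ln(D_S/D_S^{\mathsf N})$ is bounded near $\nu=0$.

Dominated convergence and Eq. (14) now give

$$\lim_{S\to\infty}\Big[E_2(S)+\frac{2S}{3\pi}\Big]=-\frac14+\int_0^\infty\!\frac{d\nu}{2\pi}\ln\mathcal J=\sigma_1-\frac18 .$$

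### A.7 Dirichlet walls

Let $j_0$ be the scalar Jost function of $h_2+i\nu$, defined by the behaviour $j_0e^{\kappa_0z}/2\kappa_0$ of the solution with zero value and unit slope at the wall. Then

$$\mathcal J=\frac{j}{|j_0|^2}\,\frac{\sqrt{1+\nu^2}}\nu .$$

The last factor contributes $1/4$ to Eq. (4).

The function $\ln j_0-Q/\kappa_0$ is analytic for $\mathrm{Re}(i\nu)\ge0$. By the Born series, it behaves at infinity as $-[V(0)-2]/(4i\nu)$. Closing the contour gives

$$\int_0^\infty\!d\nu\,\big[\ln|j_0|^2-2\,\mathrm{Re}(Q/\kappa_0)\big]=-\frac\pi4\,[V(0)-2],$$

which proves Eq. (5).

For the hard wall, $\phi=\tanh z$ and $Q=-2$. The known dark-soliton modes (see Ref. [2]) become

$$y=e^{\kappa z}(\tanh z-\kappa/2),\qquad x=-\kappa y'/2\nu,\qquad\kappa=\kappa_\pm .$$

Their odd parts, normalised at $z=0$, yield $j=(\sqrt{1+\nu}-1)/(\sqrt{1+\nu}+1)$. Up to a large cutoff $\nu_c$, the two terms in Eq. (5) integrate to $2-4\sqrt{\nu_c}$ and $4\sqrt{\nu_c}$. This gives $\sigma_1=1/\pi-1/8$.
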